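\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{citethm}[1]{\par\medskip\noindent{\bf Theorem \ref{#1}.}\it}{\par\medskip}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}

\title{Calabi-Yau threefolds with Picard number $\rho(X)=2$ in $\PP^2$-bundles: a sharp bound for the K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Calabi-Yau hypersurface with $\rho(X)=2$ in a $\PP^2$-bundle $Z$ over $\PP^2$. K\"uhnel proved that the K\"ahler cone of $X$ is rational if $h^0(-K_Z)>1$. We show, without this assumption, that the slope of its second edge is a rational number with denominator at most $3$, and that the cone is one of $25$ explicit cones. We construct a threefold attaining the denominator $3$.
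\end{abstract}

\section{Introduction}

By a Calabi-Yau threefold we mean a smooth complex projective threefold $X$ with trivial canonical bundle and $H^1(\cO_X)=0$.

If $\rho(X)=2$, then $X$ has finitely many automorphisms, so the cone conjecture of Morrison and Kawamata predicts that both edges of the K\"ahler cone $K(X)$ are rational; see Oguiso \cite{Og} and Lazi\'c--Peternell \cite{LP}. The conjecture does not say which rational rays can occur.

K\"uhnel \cite{Ku} studied the case of an anticanonical divisor $X$ in $Z=\PP(\cE)$, where $\cE$ has rank $3$ on $\PP^2$. Here the projection $\pi:X\to\PP^2$ provides one edge $\pi^*h$. He proved that the other edge is rational if $h^0(-K_Z)>1$, and that this inequality holds if $c_3(X)\le-54$. We remove the assumption and locate the edge.

\begin{citethm}{main}
Let $\cE$ be a rank-3 bundle on $\PP^2$, $Z=\PP(\cE)$, and $X\in|-K_Z|$ a Calabi-Yau threefold with $\rho(X)=2$. Then $\overline{K(X)}$ is spanned by $\pi^*h$ and $a\cO_X(1)+b\pi^*h$, with coprime integers $a,b$ and
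$$1\le a\le3.$$
The second edge contains $-2K_Z|X+m\pi^*h$ for an integer $m$ with $-6\le m\le18$.
\end{citethm}

None of these bounds can be improved.

\begin{citethm}{sharp}
The values $a=1,2,3$ and $m=-6,18$ all occur. Both $a=2$ and $a=3$ occur for bundles with $c_1(\cE)=3h$ and $c_2(\cE)=10$, where $c_3(X)=-36$.
\end{citethm}

We do not determine exactly which of the $25$ values of $m$ occur. To our knowledge no explicit bound for $a$ was known. The boundedness theorems of Filipazzi--Hacon--Svaldi \cite{FHS} and Wilson \cite{Wi3} give finiteness of families, but no such number. Many examples with $\rho(X)=2$ are tabulated by Mauz \cite{Ma} and, in our situation, by Pioline--Schimannek \cite[App.\,D.2]{PS}.

As in the work of Wilson \cite{Wi1} and K\"uhnel, we use Riemann--Roch to produce effective divisors which are not nef. We then follow these divisors through flops, using the formulae of \cite{Wi2}. The resulting inequalities, proved in Section 3, leave a short list of edges with $a\ge4$. Most of them are excluded by projecting a flopping curve to $\PP^2$ and counting its singular points. The examples with $a=2,3$ are triple covers of $\PP^1$-bundles.

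\section{Notation}

Projective bundles parametrize quotients unless stated otherwise. Divisors are usually identified with their numerical classes.
\begin{center}
\begin{tabular}{|l|l|}\hline
$K(X)$ & the ample cone of $X$\\
$\chi(D)$ & $\chi(\cO_X(D))=\frac16D^3+\frac1{12}D.c_2(X)$\\
$h$, $\ell$ & the class of a line, and a general line, in $\PP^2$\\
$H$, $L$ & $\pi^*h$ and $\cO_X(1)=\cO_Z(1)|X$\\
$c$, $\gamma$ & $c_1(\cE).h$ and $c^2-3c_2(\cE)$\\
$L_t$ & $L+\frac{t-c}3H$ for $t\in{\mathbb R}$\\
$Y$ & the smooth surface $\pi^{-1}(\ell)$, with $K_Y=H|Y$\\ \hline
\end{tabular}
\end{center}

\section{Extremal rays of Calabi-Yau threefolds}

In this section $X$ is any Calabi-Yau threefold with $\rho(X)=2$. For a rational extremal ray of $\overline{NE}(X)$, let $R$ be its primitive generator in the lattice dual to $Pic(X)$, and let $M$ be the primitive nef class with $M.R=0$.

If an effective divisor $D$ is negative on an extremal ray, the cone theorem for $(X,\varepsilon D)$ shows that the ray is rational and has a birational contraction $f$ \cite[3.7]{KM}. We call $R$ small or divisorial according to $f$. If $R$ is small, the exceptional curves are smooth and rational, and the flop $X^+$ is again a Calabi-Yau threefold \cite[6.14, 6.15]{KM}. Under a small deformation of a neighbourhood, the exceptional locus splits into $(-1,-1)$-curves of classes $d_1R,\dots,d_nR$, where $n\ge1$ and $d_i\ge1$. By \cite[(2.1.1), (2.1.2)]{Wi2}, every class $U$ satisfies
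\begin{equation}\label{flop}
(U^+)^3=U^3-\sum(d_iU.R)^3,\qquad U^+.c_2(X^+)=U.c_2(X)+2\sum d_iU.R.
\end{equation}
If $d_1=1$, specialization gives an exceptional curve of class $R$.

A prime divisor $D$ has $H^1(-D)=0$, hence $h^0(D)\ge\chi(D)$. If $\nu:\tilde D\to X$ is the minimal resolution of its normalization, adjunction shows that
\begin{equation}\label{cond}
\nu^*D-K_{\tilde D}\ \mbox{ is effective.}
\end{equation}
We use the Hodge index theorem in the form $(U^2.V)^2\ge(U^3)(U.V^2)$ for nef $U$ and arbitrary $V$.

\begin{lemma}\label{adj}
If $D$ is a prime divisor and $A$ is a nef Cartier divisor with $A^2.D>0$, then $A^2.D+A.D^2\ge-2$.
\end{lemma}

\begin{proof}
Put $A_0=\nu^*A$. By (\ref{cond}) the left side is at least $A_0.(K_{\tilde D}+A_0)$. This is positive if $\kappa(\tilde D)\ge0$. Otherwise $\chi(\cO_{\tilde D})\le1$, and Kawamata--Viehweg vanishing gives $0\le\chi(\cO_{\tilde D})+\frac12A_0.(K_{\tilde D}+A_0)$.
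\end{proof}

\begin{lemma}\label{neg}
Let $D$ be a prime divisor with $k:=-D.R>0$.
\begin{enumerate}
\item[(i)] If $R$ is divisorial, then $h^0(D)=1$, $M^2.D=0$ and $k\le3$.
\item[(ii)] If $R$ is small, then $D$ has multiplicity at least $k$ along each exceptional curve, and
$$h^0(D)\ge\chi(D^+)=\chi(D)+\tfrac16\sum\big((d_ik)^3-d_ik\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $D$ is the exceptional divisor, which gives the first two claims. If $f(D)$ is a curve, let $\Gamma$ be a component of a general fibre of $\tilde D\to f(D)$. If $f(D)$ is a point, then $-K_{\tilde D}$ is big; let $\Gamma$ be a general line in $\tilde D=\PP^2$ or a general fibre of a ruling. In both cases $-3\le K_{\tilde D}.\Gamma\le\nu^*D.\Gamma\le-k$.

(ii) The displayed formula follows from (\ref{flop}), since $D^+$ is prime. Let $C$ be an exceptional curve. Choose a common resolution $\alpha:W\to X$, $\alpha^+:W\to X^+$ containing the exceptional divisor $G$ of the blow-up of $C$, and a divisor $A$ with $A.R=-1$. The exceptional divisor $F=\alpha^*A-(\alpha^+)^*A^+$ is integral, $-F$ is nef over $f(X)$, and $F$ is negative on a curve dominating $C$. By the negativity lemma \cite[3.39]{KM}, $F$ is effective and contains $G$. As $D-kA$ is trivial on $R$, we have $\alpha^*D=(\alpha^+)^*D^++kF\ge kG$.
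\end{proof}

The next lemma is a version of Noether's inequality; compare \cite{KW} for the very ample case.

\begin{lemma}\label{noether}
If $D$ is a nef prime divisor with primitive class, then $2\chi(D)\le D^3+6$.
\end{lemma}

\begin{proof}
We may assume $N:=h^0(D)\ge\chi(D)\ge4$ and that $D$ is general in $|D|$. Since $D$ is prime, the image $\Sigma\subset\PP^{N-1}$ of $\Phi_{|D|}$ has dimension at least $2$.

Suppose $D^3=0$. By log abundance \cite{KMM}, a multiple $rD$ is the pull-back of a general very ample curve $\Theta_0$ under an elliptic fibration $g:X\to B$. Kodaira's formula on $g^{-1}(\Theta_0)$ gives $\Theta_0^2\ge\Theta_0.(K_B+\Theta_0)+r\chi(D)$, so $-K_B.\Theta_0\ge4r$. Hence the minimal resolution of $B$ is $\PP^2$ or ruled, and $B$ contains a curve $\Theta$ with $-K_B.\Theta\le3$. Because $\rho(X)=2$ and $D$ is primitive, every divisor trivial on the general fibre of $g$ is numerically an integer multiple of $D$. In particular no divisor is contracted to a point, and $g^*\Theta\equiv r'D$ with an integer $r'\ge1$. Thus $r\Theta\sim_{\mathbb Q}r'\Theta_0$ and $-K_B.\Theta\ge4$, a contradiction.

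So $D$ is big. Let $\dim\Sigma=3$. Then $\deg\Sigma\ge N-3$, which suffices unless $\Phi_{|D|}$ is birational. In that case a general hyperplane section of $\Sigma$ is not ruled, because $X$ is not uniruled. A non-ruled surface spanning $\PP^{N-2}$ has degree at least $2N-6$ \cite[Lemme 1.4]{Be}, so again $D^3\ge2N-6$.

Let $\dim\Sigma=2$. Resolve $\Phi_{|D|}$ by $W\to X$, and let $\Gamma$ be a component of a general fibre of $W\to\Sigma$. Then $D^3\ge(N-2)D.\Gamma$, so we have to exclude $D.\Gamma=1$. In that case the curves $\Gamma$ on $\tilde D$ satisfy $\Gamma^2=0$ by the Hodge index theorem, as $D^3\ge2$, and $K_{\tilde D}.\Gamma\le1$ by (\ref{cond}). Hence $\Gamma$ has genus at most $1$ and $K_W.\Gamma\le0$. So $\Gamma$ misses all exceptional divisors of $W\to X$. As $|D|$ has no fixed component, this gives $D.\Gamma=0$, which is absurd.
\end{proof}

\begin{lemma}\label{mobile}
Let $D$ be a prime divisor with $k=-D.R>0$ and $h^0(D)\ge2$. Then $D$ becomes nef on a threefold $X'$ obtained from $X$ by flops. There are integral curve classes $C_1=d_1R,C_2,\dots,C_r$ with $k_i:=-D.C_i>0$ such that
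$$U'^3=U^3-\sum(U.C_i)^3\ \mbox{ for all }U,\qquad\chi(D')=\chi(D)+\tfrac16\sum(k_i^3-k_i),$$
and $A.C_i\ge(A.R)k_i/k$ for every nef class $A$ on $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{neg} every $D$-negative ray we meet is small. We flop these rays until the process stops \cite[6.19]{KM} and apply (\ref{flop}) at each step. Each flop crosses a wall on the segment from $M$ to $D$, so $M.C_i\ge0$. Finally, $(A.R)D+kA$ is a non-negative multiple of $M$.
\end{proof}

\begin{lemma}\label{end}
Let $R$ be small, and assume $U^3-(U.R)^3>0$ for all pseudoeffective $U$ with $U.R<0$. Then there is a prime divisor $D$ with $D.R<0$ and $h^0(D)=1$.
\end{lemma}

\begin{proof}
As $M$ is big, one edge $U$ of the pseudoeffective cone has $U.R<0$. It is a limit of positive multiples of prime divisors $D$ with $D.R<0$. If all of them had $h^0(D)\ge2$, Lemma \ref{mobile} would give ${\rm vol}(D)=D'^3\ge D^3-(D.R)^3$. In the limit this contradicts ${\rm vol}(U)=0$.
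\end{proof}

\section{Hypersurfaces in $\PP^2$-bundles over $\PP^2$}

From now on $X\in|-K_Z|$ is a Calabi-Yau threefold with $\rho(X)=2$ in $Z=\PP(\cE)$.

\subsection{Intersection numbers and effective divisors}

The number $\gamma$ and the classes $L_t$ do not change when $\cE$ is twisted, and $-K_Z|X=3L_3$. We call $t$ \emph{admissible} if $t\in c+3{\mathbb Z}$; then $L_t$ is the class $L$ of a twist of $\cE$. By \cite[Lemma 4.2]{Ku},
\begin{gather*}
L_t^3=\gamma+t^2+3t,\qquad L_t^2.H=2t+3,\qquad L_t.H^2=3,\\
L_t.c_2(X)=2\gamma+12t+36,\qquad H.c_2(X)=36,\qquad c_3(X)=-6\gamma-162,
\end{gather*}
and $\gamma\ge-27$. Thus $\chi(L_t)=\frac\gamma3+\frac16(t+3)(t+6)$, which is at least $3$ for admissible $t\ge4$. Also $H^i(X,L)=H^i(\cE)$, since $\cO_Z(1)+K_Z$ has degree $-2$ on the fibres.

As $L.H^2=3$ is squarefree, $H$ is primitive. So a prime divisor which does not dominate $\PP^2$ is numerically a positive integer multiple of $H$.

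The second edge of $K(X)$ is spanned by $L_s$ for some real $s$. Once $s$ is known to be rational, $R$ and $M$ refer to this edge, and we put $a:=H.R$. If $\Lambda_0,H$ is a basis of $Pic(X)$ modulo torsion with $\Lambda_0.H^2>0$, then $M=a\Lambda_0+bH$ with $\gcd(a,b)=1$.

\begin{lemma}\label{ineq}
Let $D$ be a prime divisor with $k=-D.R>0$.
\begin{enumerate}
\item[(i)] If $R$ is divisorial, then $a$ divides $D.H^2$.
\item[(ii)] If $R$ is small, then $k\le D.H^2$ and $ak(k-1)\le D^2.H+D.H^2+2$.
\item[(iii)] If $h^0(D)\ge2$, then $M.D^2\ge0$, and $(a',k'):=d_1(a,k)$ satisfies
$$a'k'^2\le D^2.H,\qquad(D^2.H-a'k'^2)^2\ge(D^3+k'^3)(D.H^2+a'^2k').$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reduce $M^2.D=0$ modulo $a$. In (ii), the integral curve $D\cap Y$ has at least $a$ points of multiplicity at least $k$. Intersect it with a fibre, and compute its arithmetic genus. In (iii), $D^2$ is an effective cycle. The other claims follow from $D'^2.H'\ge0$ and the Hodge index theorem on $X'$, since $H.C_i>0$ in Lemma \ref{mobile}.
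\end{proof}

\begin{lemma}\label{section}
If $\pi$ has a rational section, then $s=12$, and $12$ is admissible. Otherwise $L,H$ is a basis of $Pic(X)$ modulo torsion, and $h^0(L_t)\ge\chi(L_t)$ for all admissible $t\ge0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the closure of a rational section. Adjunction on $Y$ gives $\sigma^2.H=-3$. Hence $3\sigma=L_{-15}$, and $-15$ is admissible because $H$ is primitive. The divisor $\sigma$ is not nef, and $M$ is proportional to $\sigma+\frac kaH$. Here $k\le3$ by Lemmas \ref{neg} and \ref{ineq}, while $M.\sigma.H\ge0$ gives $k/a\ge3$. So the edge is spanned by $3\sigma+9H=L_{12}$.

If there is no rational section, Riemann--Roch on the generic fibre shows that all fibre degrees are divisible by $3$. So $L,H$ is a basis. Twist so that $c=t$. A non-zero map $\cE\to\cO(-3)$ defines a rational section of $Z$. On it the equation of $X$ becomes a section of $\cO(-6-c)$, hence vanishes. So there is no such map, and $H^2(\cE)=0$.
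\end{proof}

We may therefore work in the following situation:

\medskip
\begin{tabular}{ll}
$(N)$ & $\pi$ has no rational section, and $\cE$ is normalized such that $L$ is\\
& numerically equivalent to an effective divisor, but $L-H$ is not.
\end{tabular}
\medskip

\noindent Then $c\le6$, $H^0(\cE(-1))=0$, and every effective divisor of class $L$ is prime.

\subsection{Lines and flopping curves}

\begin{lemma}\label{lines}
$L$ is not ample if $c\in\{0,1,2\}$, if $c=3$ and $\gamma\ne0,3$, or if $c=4$ and $\gamma\ne-2,1$. In particular $s\ge0$.
\end{lemma}

\begin{proof}
Let $F\in H^0(S^3\cE(3-c))$ be the equation of $X$. It suffices to find a line $\lambda$ and a non-zero $\varphi\in H^0(\cE^\vee|\lambda)$ with $F(\varphi)=0$, since $\varphi$ then defines a curve in $X$ of non-positive $L$-degree.

On the dual plane, with line class $\theta$, let ${\cal A}\to{\cal B}$ be a complex of non-zero vector bundles computing the cohomology of $\cE^\vee|\lambda$ compatibly with base change. Let ${\cal Q}$ be the bundle of rank $4-c$ with fibres $H^0(\cO_\lambda(3-c))$. We have ${\rm rk}\,{\cal A}-{\rm rk}\,{\cal B}=3-c$. The ideal sequence of the incidence variety gives the total Chern classes $(1-\theta)^{-u}$ for ${\cal B}-{\cal A}$ and $(1-\theta)^{-q}$ for ${\cal Q}$, where
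$$u=-\chi(\cE^\vee(-1))=-\tfrac\gamma3-\tfrac16c(c-3),\qquad q=\tfrac12(3-c)(4-c).$$
In the bundle of lines in ${\cal A}$, the pairs $(\lambda,[\varphi])$ form the zero scheme of a section of ${\cal B}(1)$. On this scheme $F(\varphi)$ is a section of ${\cal Q}(3)$. If it has no zero, then the number
$$c_{\rm top}({\cal B}(1)).c_{\rm top}({\cal Q}(3))=\tfrac12\,3^{2-c}\big(9u(u+1)+6qu+q(q+1)\big)$$
vanishes. For $c=0,\dots,4$ the last factor is
$$\gamma^2-15\gamma+42,\quad\gamma^2-11\gamma+22,\quad\gamma^2-7\gamma+8,\quad\gamma(\gamma-3),\quad(\gamma+2)(\gamma-1).$$
The first three polynomials have no integer root. One of $0,1,2$ is admissible, so $s\ge0$.
\end{proof}

\begin{lemma}\label{curve}
In situation $(N)$, let $C$ be a smooth rational curve of class $R$ with $-K_Z.C<6$. Put $l=L.C$, and let $V\subset H^0(L)$ be the space of sections vanishing on $C$, of dimension $v\ge1$.
\begin{enumerate}
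\item[(i)] $C\to\pi(C)$ is birational.
\item[(ii)] Assume $v\ge3$, $v>c+3-a$ and $3a>2c$. Then there are integers $\delta\le c+2-v$ and $e\ge0$ such that $\beta:=3\delta+3-c$ and $\mu:=\delta a-l$ satisfy
$$\beta\ge a,\qquad3ae\le\beta\mu,\qquad\mu^2\le e\big(\mu+(a-1)(a-2)\big).$$
Moreover $(c,\gamma,a,l,\delta)\ne(6,-27,8,5,5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-zero element of $V$ has a prime divisor on $X$. So over a general point of $\pi(C)$ it vanishes on a line of the fibre of $Z$, and this line is not contained in $X$. These lines form a ruled surface over the normalization of $\pi(C)$, in which $C$ embeds. Let $\phi$ be the class of a fibre, and $\sigma$ the ${\mathbb Q}$-class with $\sigma^2=0$ and $\sigma.\phi=1$. Then $X$ pulls back to an effective divisor $X_0\equiv3\sigma+w\phi$ containing $C$.

Suppose that $C\to\pi(C)$ has degree $r\in\{2,3\}$. Adjunction gives $C\equiv r\sigma+\phi$. If $r=3$, then $w\ge1$. If $r=2$, then $M$ restricts to a positive multiple of $2\sigma-\phi$, and $M.(X_0-C)\ge0$ gives $w\ge\frac32$. In both cases $-K_Z.C=3+rw\ge6$, contrary to the assumption.

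(ii) Let $\cE'\subset\cE$ be the subsheaf generated by $V$. Since $V$ injects into $H^0(\cE'|\ell)$, we have $v\le{\rm rk}\,\cE'+\deg\cE'$. Rank $1$ is impossible, because independent sections have distinct prime divisors. In rank $3$ the inclusion $\cE'\subset\cE$ degenerates along $\pi(C)$, so $v\le3+c-a$, which is excluded. Hence the saturation $\cG$ of $\cE'$ is a rank-2 bundle, and
$$0\to\cG\to\cE\to\cI_\Gamma(\delta)\to0$$
with $\Gamma$ finite and $v\le2+c-\delta$.

Blow up the base points $p$ of $\cI_\Gamma$, including the infinitely near ones. On the resulting surface $S$ the ideal becomes $\cO(-\sum n_pE_p)$, where the $E_p$ are total transforms and $n_p\ge1$. Put $e=\sum n_p^2$. The quotient defines a morphism $S\to Z$, whose image is not in $X$ by $(N)$. So $X$ pulls back to an effective divisor $B\equiv\beta h-3\sum n_pE_p$. In particular $\beta\ge0$.

If $\cE'\ne\cG$ at the general point of $\pi(C)$, then $1\le\deg\cE'\le c-\delta-a$. Together with $\beta\ge0$ this gives $3a\le2c$. So $\cE'=\cG$ there, and the strict transform of $\pi(C)$ on $S$ maps onto $C$. It is a component of $B$, of class $ah-\sum m_pE_p$, say. This gives $\beta\ge a$ and $\mu=\sum n_pm_p$. Since $M=aL-lH$ is nef, $0\le M.B=\beta\mu-3ae$. The genus formula gives $\sum m_p(m_p-1)\le(a-1)(a-2)$, and $\sum m_p\le\mu$. The third inequality now follows from Cauchy--Schwarz.

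For the exceptional values, $\cG$ has degree $1$ and $H^0(\cG(-1))=0$. So $\cG$ is stable, $c_2(\cG)\ge1$, and $\Gamma$ has length $21-5-c_2(\cG)\le15$. By the Hoskin--Deligne formula \cite[14.5.4]{HS}, the integral closure of $\cI_\Gamma$ has colength $\frac12\sum n_p(n_p+1)$, which is therefore at most $15$. Also $\mu=35$ and $e\le17$. Summing $(m_p-2n_p)(m_p-2n_p-1)\ge0$ gives the contradiction
$$42\ge\sum m_p(m_p-1)\ge4\mu-2e-2\sum n_p(n_p+1)\ge46.$$
\end{proof}

\subsection{The denominator of the K\"ahler cone}

The proof of the main theorem is split according to the position of $L$.

\begin{lemma}\label{notnef}
In situation $(N)$, if $L$ is not nef, then $s$ is rational, $s\le12$ and $a\le3$.
\end{lemma}

\begin{proof}
Let $D\equiv L$ be a prime divisor. Then $s$ is rational, $k=-D.R\le3$, $M=aL+kH$ and $s=c+3k/a$. If $c\ge4$, then $h^0(D)\ge3$ and $L^3\ge2$, and Lemma \ref{ineq}(iii) excludes $k=3$. So $s\le12$ in all cases. Now assume $a\ge4$. By Lemma \ref{ineq}(i), $R$ is small.

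Suppose $h^0(D)=1$. Then $\chi(L)\le1-\frac16(k^3-k)$, and hence $c\le3$. Lemma \ref{ineq}(ii) excludes $k=3$. Put $x=k/a$. Either $\chi(L)\le1$ and $x\le\frac14$, or $\chi(L)\le0$ and $x\le\frac25$. From $M.D.H\ge0$ we get $c\ge-2$. Now
$$a^{-2}M^2.D=3\chi(L)+\tfrac12(c+3)(c-6)+2x(2c+3)+3x^2.$$
The right side is convex in $c$ and in $x$. In both cases it is negative when $c\in\{-2,3\}$ and $x$ is zero or maximal. This contradicts $M^2.D\ge0$.

So $h^0(D)\ge2$. As $2c+3\le15$, Lemma \ref{ineq}(iii) gives $k=d_1=1$ and
$$4\le a\le2c+3,\qquad4L^3\ge-(2c+3),\qquad(2c-1)^2\ge19(L^3+1).$$
For $c=4,5,6$ we have $L^3\ge2,14,27$, which is impossible. Since $\gamma\equiv c^2$ mod $3$, there remain $(c,\gamma)=(1,-5),(2,-11),(3,-18)$. In the first case $L_4=L+H$ is ample, contrary to Lemma \ref{lines}.

In the other two cases $\chi(L)=3$, and Lemma \ref{curve} applies to an exceptional curve of class $R$, with $l=-1$. It gives $\delta=c-1$, $a\le\beta=2c$ and $\mu(3a/\beta-1)\le(a-1)(a-2)$. For $c=2$ this reads $10\le6$. For $c=3$ it reads $2a+1\le2a-2$.
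\end{proof}

If $L$ is ample we write
$$\Lambda:=L-H,\qquad[j,i]:=j\Lambda+iH.$$

\begin{lemma}\label{ample}
In situation $(N)$, let $L$ be ample. Then $(c,\gamma)$ is one of the four pairs in the table below. The bundle $\cE(-1)|\ell$ is globally generated, and for $j,i>0$ we have $H^1(Y,[j,i+1])=0$ and $H^2(X,[j,i])=0$. Moreover $s$ is rational.
\end{lemma}

\begin{center}\small
\begin{tabular}{|c|c|ccc|cccc|ccccc|}\hline
&$(c,\gamma)$&$\Lambda^3$&$\Lambda^2H$&$\Lambda c_2$&$Q$&$Q^3$&$Q^2H$&$\chi(Q)$&$T$&$T^3$&$T^2Q$&$TQ^2$&$\chi(T)$\\ \hline
I&$(5,-20)$&$-10$&7&20&$[2,1]$&22&40&10&$[5,2]$&$-20$&39&35&11\\
II&$(5,-23)$&$-13$&7&14&$[1,1]$&17&13&7&$[2,1]$&$-2$&19&21&5\\
III&$(5,-26)$&$-16$&7&8&$[3,2]$&54&99&17&$[5,3]$&$-20$&41&57&9\\
IV&$(6,-27)$&$-9$&9&18&$[3,1]$&27&99&12&$[10,3]$&$-90$&81&57&9\\ \hline
\end{tabular}
\end{center}
The table also defines two auxiliary classes $Q$ and $T$.

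\begin{proof}
Lemma \ref{lines} gives $c\ge3$. By Lemma \ref{section}, $\chi(\Lambda)\le0$, that is, $\gamma\le-\frac12c(c+3)$. So Lemma \ref{lines} also excludes $c=3,4$, and the four pairs remain.

For small $\varepsilon>0$ the class $\cO_Z(3)-\varepsilon h=X+(c-3-\varepsilon)h$ is non-negative on the curves in $X$ and on all other curves of $Z$. Hence $\cE$ is ample, and $\cE(-1)|\ell$ is globally generated. So $[j,i]$ is nef and big on $Y$, which gives the first vanishing. Consequently $H^2([j,i])$ injects into $H^2([j,i+1])$, and these groups vanish for large $i$. Thus $T$ is effective. It is not nef, because $T^3<0$, so $s$ is rational.
\end{proof}

The situation which we still have to exclude is:

\medskip
\begin{tabular}{ll}
$(N_4)$ & $(N)$ holds, $L$ is ample, and $M=[a,\kappa]$ with $a\ge4$.
\end{tabular}
\medskip

\noindent Here $\gcd(a,\kappa)=1$ and $[j,i].R=ia-j\kappa$. As $M\ne Q$, the class $Q$ is either ample or not nef. If an effective divisor of primitive class $[j_0,i_0]$ with $i_0<j_0$ is not prime, then it has a prime component $[j,i]$ with
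\begin{equation}\label{comp}
2\le j\le j_0,\qquad i/j<i_0/j_0;
\end{equation}
the value $j=1$ is excluded by $(N)$.

\begin{lemma}\label{Qample}
In situation $(N_4)$, if $Q$ is ample, then we are in case {\rm II}, $M=[4,3]$ and $d_1=1$.
\end{lemma}

\begin{proof}
We first show that the members of $|T|$ are prime. Otherwise let $D=[j,i]$ be a component as in (\ref{comp}). The condition $Q^2.D>0$ leaves these classes:
\begin{center}
\begin{tabular}{|c|c|c|l|}\hline
&$Q^2.D$&$Q.D^2$&$D$\\ \hline
I&$-9j+40i$&$-13j^2+34ij+6i^2$&$[3,1],[4,1]$\\
II&$4j+13i$&$-6j^2+20ij+3i^2$&$[2,0]$\\
III&$-48j+99i$&$-34j^2+54ij+9i^2$&$[2,1],[4,2]$\\
IV&$-24j+99i$&$-18j^2+60ij+9i^2$&$[4,1],[7,2],[8,2]$\\ \hline
\end{tabular}
\end{center}
Lemma \ref{adj} with $A=Q$ excludes all but $[3,1]$ in case I and $[7,2]$ in case IV. For these $Q.D^2<0$, so $h^0(D)=1$, and $\chi(D)$ is $-1$ and $-15$ respectively. Put $A=D+3Q$. Then $(A^2.D,A.D^2)$ is $(9,-81)$ and $(45,-207)$ respectively. By Lemma \ref{adj}, $A$ is not nef, so $k=-D.R>3Q.R\ge3$. Lemma \ref{neg} now forces case IV, with $R$ small, $k=4$ and $n=d_1=Q.R=1$.

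On the flop, $\chi(D^+)=-5$ and $(D^+)^3<0$. So $D^+$ is negative on the other extremal ray $R_1$ of $X^+$, and $-D^+.R_1\le3$ by Lemma \ref{neg}. As $M^+=D^++4Q^+$ is positive on $R_1$, we get $Q^+.R_1\ge1$ and $A^+.R_1\ge0$. Also $A^+$ is positive on the flopped ray, so it is nef. But $(A^+)^2.D^+=49$ and $A^+.(D^+)^2=-191$, contrary to Lemma \ref{adj}.

We can therefore apply Lemma \ref{mobile} to $T$. Put $S_r=\sum k_i^r$, so that $T'^3=T^3+S_3$. Lemma \ref{noether} on $X'$ reads
$$2T'^3+S_1\ge w:=6\chi(T)-T^3-18,$$
where $w=68,14,56,126$ in cases I--IV. As $S_1\le S_3$, we get $S_3\ge36,6,32,102$ respectively.

Consider cases I, III and IV. From $S_2^3\ge S_3^2$ we get $S_2\ge z$, where $z=11,11,22$ respectively. Since $Q.C_i\ge1$, we have $0\le T'^2.Q'\le T^2.Q-S_2$ and $T'.Q'^2\ge T.Q^2+S_1$. By the Hodge index theorem, the function
$$\tfrac12(w-y)(T.Q^2+y)-\big(T^2.Q-\max(y,z)\big)^2$$
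is non-positive at $y=S_1\le S_2\le T^2.Q$. But it is concave on $[0,z]$ and on $[z,T^2.Q]$. Its values at $0,z,T^2.Q$ are $(406,527,1073)$, $(696,630,735)$ and $(110,627,3105)$ in the three cases. This is a contradiction.

In case II, $k=-T.R=2\kappa-a$ satisfies $d_1^3ak^2\le T^2.H=40$. Hence either $(a,k,d_1)=(4,2,1)$, as claimed, or $a\ge4k$. In the latter case $H.C_i\ge4k_i$. With $S_3\ge6$ this gives $0\le T'^2.H'\le16$, $T'^3\ge4$ and $T'.H'^2\ge102$, contrary to the Hodge index theorem.
\end{proof}

\begin{lemma}\label{Qnotnef}
In situation $(N_4)$, if $Q$ is not nef, then every effective divisor of class $Q$ is prime, $d_1=1$, and $M$ is one of
$${\rm I}:[5,3];\quad{\rm III}:[4,3],[5,4],[7,5],[10,7];\quad{\rm IV}:[5,2],[7,3],[8,3],[11,4],[14,5].$$
\end{lemma}

\begin{proof}
Case II does not occur, since there $Q=L$. We have $\kappa\ge3$ in cases I and III, and $\kappa\ge2$ in case IV. Suppose that $D=[j,i]$ is a component as in (\ref{comp}), and put $k=j\kappa-ia>0$. By Lemmas \ref{neg}(i) and \ref{ineq}(ii), either $k\le3$ or
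$$ak(k-1)\le D^2.H+D.H^2+2\le92.$$
So $k\le5$. If $i\le0$, this leaves only case IV with $j=2$ and $k\ge4$, where the middle term is at most $44$, a contradiction. So we are in case III, and $D$ is $[3,1]$ or $[2,1]$.

If $D=[3,1]$, then $k>a$, which forces $M=[4,3]$. Then $M^2.D=1$ and $M.D^2=-153$, contrary to Lemma \ref{adj}.

Let $D=[2,1]$. Then $D^3=-26$, $D^2.H=40$, $\chi(D)=0$, $k>a/3$ and $k\equiv a$ mod $2$. If $h^0(D)\ge2$, Lemma \ref{ineq}(iii) gives $40k\ge26a$ and $ak^2\le40$, which has no solution. If $R$ is divisorial, then $a=6$ and $k=4$, which is impossible. So Lemma \ref{neg}(ii) gives $k=2$ and $n=d_1=1$, and $M=[4,3]=D+2L$. On the flop,
$$(D^++xH^+)^2.D^+=-18+48x+38x^2.$$
Thus $D^+$ is negative on the other ray $R_1$. This ray is small, since the polynomial has no rational root. As $\chi(D^+)=1=h^0(D^+)$, we have $D^+.R_1=-1$. From $M^+.R_1>0$ we get $L^+.R_1\ge1$, so $Q^+=D^++L^+$ is nef. But $(Q^+)^2.D^+=5$ and $Q^+.(D^+)^2=-15$, contrary to Lemma \ref{adj}. This proves the first claim.

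Now apply Lemma \ref{ineq}(iii) to $Q$. We have $k'\equiv a'$ mod $2$ in case I, $k'\equiv a'$ mod $3$ in case III, and $k'\equiv-a'$ mod $3$ in case IV. The solutions $(a',k')$ with $a'\ge4$ are
\begin{gather*}
{\rm I}:(5,1);\qquad{\rm III}:(4,1),(7,1),(10,1),(5,2);\\
{\rm IV}:(5,1),(8,1),(11,1),(14,1),(4,2),(7,2).
\end{gather*}
The pair $(4,2)$ means $d_1M=[4,2]$, so $a=2$. The others give the listed primitive classes.
\end{proof}

\begin{thm}\label{main}
Let $\cE$ be a rank-3 bundle on $\PP^2$, $Z=\PP(\cE)$, and $X\in|-K_Z|$ a Calabi-Yau threefold with $\rho(X)=2$. Then $\overline{K(X)}$ is spanned by $H$ and $aL+bH$, with coprime integers $a,b$ and $1\le a\le3$. The second edge contains $-2K_Z|X+mH$ for an integer $m$ with $-6\le m\le18$.
\end{thm}

\begin{proof}
We have $s=c+3b/a$ and $m=2s-6$. So it suffices to show that $s$ is rational, $0\le s\le12$ and $a\le3$. By Lemmas \ref{section}, \ref{lines} and \ref{notnef} we may assume $(N)$ with $L$ nef, so that $s\le c\le6$. If $L$ is not ample, then $M=L$. By Lemma \ref{ample} it remains to exclude $(N_4)$, that is, the eleven classes $M$ of Lemmas \ref{Qample} and \ref{Qnotnef}.

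For each of them $R$ is small and $d_1=1$. Let $C$ be an exceptional curve of class $R$. Then $-K_Z.C<0$, and in Lemma \ref{curve} we have $l=a-\kappa$ and $v\ge\chi(L)-l-1$, where $\chi(L)=8,7,6,9$ in cases I--IV.

\smallskip
\emph{Seven classes contradict Lemma \ref{curve}(ii).} Its assumptions hold in each row of the following table. We list all $\delta\le c+2-v$ with $\beta\ge a$, except for the value $\delta=5$ for $[8,3]$, which the lemma excludes.
\begin{center}
\begin{tabular}{|cc|c|c|c|c|c|c|}\hline
&$M$&$v\ge$&$\delta$&$\mu$&$e\le$&$e(\mu+(a-1)(a-2))\le$&$\mu^2$\\ \hline
I&$[5,3]$&5&none&&&&\\
II&$[4,3]$&5&2&7&2&26&49\\
III&$[5,4]$&4&3&14&6&156&196\\
III&$[7,5]$&3&3&19&6&294&361\\
&&&4&26&12&672&676\\
IV&$[5,2]$&5&3&12&4&96&144\\
IV&$[7,3]$&4&4&24&10&540&576\\
IV&$[8,3]$&3&4&27&10&690&729\\ \hline
\end{tabular}
\end{center}

\emph{The classes $[10,7]$, $[11,4]$ and $[14,5]$.} Let $U=[1,x]$ with $y:=-U.R=\kappa-ax>0$. We have $y^3\ge3y-2$, with equality only for $y=1$. Hence $U^3+y^3$ is at least
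$$3-9x+9x^2,\qquad(1-3x)^2,\qquad(1-3x)(4-3x)$$
respectively. For the last two classes $U^3>0$ if $x\ge\frac13$. So $U^3+y^3>0$ throughout. Lemma \ref{end} gives a prime divisor $D=[j,i]$ with $k=-D.R>0$ and $h^0(D)=1$. By Lemma \ref{neg}(ii),
$$1\ge\tfrac16(D^3+k^3)+\tfrac1{12}(D.c_2(X)-2k),$$
so $D.c_2(X)-2k<12$. This number equals $56i-6j$, $58i+10j$ and $64i+8j$ respectively. But $M^2.D\ge0$ gives $1120i\ge473j$ for the first class, and $i\ge1$ for all three. This is a contradiction.

\smallskip
\emph{The class $[4,3]$ in case {\rm III}.} Put $P=[2,1]=Q-L$. By Lemma \ref{Qnotnef}, $h^0(P)=0$. As $\chi(P)=h^2(P)=h^3(P)=0$, also $H^1(P)=0$. Since $P.C=-2$, it follows that $H^2(\cI_C\otimes P)\ne0$. On the other hand $H^2(\cI_C\otimes(P+iH))=0$ for large $i$, and $H^1(Y,P+iH)=0$ for $i\ge1$. So for some $i\ge1$ the four points of $C\cap Y$ fail to impose independent conditions on $H^0(Y,2\Lambda+(i+1)H)$.

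By Lemma \ref{curve}(i) these points lie in distinct fibres. Suppose that the morphism defined by $\cE(-1)|\ell$ does not identify all four. Given one of them, a section of $\Lambda$ separates it from a second one, and a section of $(i+1)H$ separates it from the remaining two. Multiplying by a general section of $\Lambda$, we find that the conditions are independent after all.

So the four points are identified. They then lie on a unique section $\Gamma_\ell$ of $\PP(\cE|\ell)\to\ell$ with $\Lambda.\Gamma_\ell=0$. As $-K_Z.\Gamma_\ell=1<4$, this section lies in $X$. For general $x\in\PP^2$, the rational map $\ell\mapsto\Gamma_\ell(x)$ from the pencil of lines through $x$ to the elliptic curve $\pi^{-1}(x)$ is constant. This defines a rational section of $\pi$, contrary to $(N)$.
\end{proof}

\subsection{The sharpness of the bounds}

\begin{lemma}\label{constr}
Let $S$ be the blow-up of $\PP^2$ in ten distinct points, with exceptional curves $E_j$ and $H^1(-K_S)=0$. Let $B\in|-3K_S|$ be smooth, with components $C_1,C_2,C_3$. Assume that $h,C_1,C_2,C_3$ are linearly independent and that their span contains no $E_j$.

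Then there are a rank-2 bundle $\cF$ with $c_1=3h$, $c_2=10$ and a Calabi-Yau threefold $X\in|-K_{\PP(\cF\oplus\cO)}|$ with $\rho(X)=2$, such that $B$ is the common zero locus of two sections of $L$, with $L|B=-K_S|B$ and $H|B=h|B$.
\end{lemma}

\begin{proof}
By assumption there are non-zero $e_j\in{\mathbb C}$ such that $\sum e_jE_j$ is orthogonal to all $C_i$. Then $\sum e_j=0$. Let $\Gamma$ be the set of the ten points. Local extension classes identify ${\rm Ext}^1(\cI_\Gamma,K_{\PP^2})$ with the vectors of sum zero in ${\mathbb C}^{10}$. So Serre's construction \cite[I.5]{OSS} attaches to $(e_j)$ a locally free extension
$$0\to\cO\to\cF\to\cI_\Gamma(3)\to0.$$
Put $W=\PP(\cF)$ and $\xi=\cO_W(1)$, so that $K_W=-2\xi$. The given section $y$ of $\xi$ has zero scheme $S$. We have $\xi|S=-K_S$ and $H^1(\xi)=H^1(-K_S)=0$.

The sequence $0\to T_S\to T_W|S\to\xi|S\to0$ has a class $\epsilon\in H^1(T_S\otimes K_S)=H^1(\Omega_S)$. For a smooth curve $C\subset S$, its image in $H^1(\Omega_C)=H^1(N_{C|S}\otimes K_S)$ is, up to sign, the class of
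\begin{equation}\label{normal}
0\to N_{C|S}\to N_{C|W}\to\xi|C\to0.
\end{equation}
So (\ref{normal}) splits if and only if $\epsilon.C=0$. It splits for a line missing $\Gamma$, so $\epsilon.h=0$. It does not split for $E_j$, whose normal bundle in $W$ is trivial. Near the $j$-th point, our extension is the Koszul complex with its first map divided by $e_j$. Hence $\epsilon.E_j$ is a fixed non-zero multiple of $e_j$. Thus $\epsilon$ is proportional to $\sum e_jE_j$, and (\ref{normal}) splits for each $C_i$.

The obstruction to extending the equation of $B$ to a section of $3\xi$ lies in $H^1(W,2\xi)$. This group injects into $H^1(S,-2K_S)$ because $H^1(\xi)=0$, and then into $H^1(B,-2K_S)$ because $H^1(K_S)=0$. There it is the obstruction to extending the differential of the equation from $N_{B|S}$ to $N_{B|W}$, which vanishes. So there is $F\in H^0(3\xi)$ whose divisor $\Sigma$ cuts out $B$ on $S$. Such a $\Sigma$ is smooth along $B$. After adding a general multiple of $y^3$ to $F$, it is smooth everywhere.

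Let $z$ be the section of $\cO_Z(1)$ on $Z=\PP(\cF\oplus\cO)$ given by the second summand. Then $X=\{z^3=F\}\in|-K_Z|$ is the cyclic triple cover of $W$ branched along $\Sigma$. It is a Calabi-Yau threefold, and $y=z=0$ defines $B$.

The eigenspaces of $H^2(X,{\mathbb C})=H^1(\Omega_X)$ are $H^1(\Omega_W)$ and $H^1({\cal V}(-iS))$ for $i=1,2$, where ${\cal V}=\Omega_W(\log\Sigma)$ \cite[3.16]{EV}. The last two are complex conjugate, so for $\rho(X)=2$ it suffices to prove $H^1({\cal V}(-S))=0$. The residue sequence and the independence of the $C_i$ give $H^0(\Omega_S(\log B))=0$. Hence
$$0\to K_S\to{\cal V}|S\to\Omega_S(\log B)\to0$$
gives $H^0({\cal V}|S)=0$. So $H^1({\cal V}(-S))$ is the kernel of $H^1({\cal V})\to H^1({\cal V}|S)$. Since $H^1(\cO_\Sigma)=H^1(\xi)^\vee=0$, the space $H^1({\cal V})=H^1(\Omega_W)/{\mathbb C}[\Sigma]$ is spanned by $h$. The image of $h$ in $H^1(\Omega_S(\log B))$ is non-zero, because $h$ is not in the span of the $C_i$.
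\end{proof}

The surface used next resolves a quotient of a K3 surface by a non-symplectic automorphism of order three. Such automorphisms are classified in \cite{AS}; we give a direct construction.

\begin{thm}\label{sharp}
In Theorem \ref{main}, the values $a=1,2,3$ and $m=-6,18$ all occur. Both $a=2$ and $a=3$ occur for bundles with $c_1(\cE)=3h$ and $c_2(\cE)=10$, where $c_3(X)=-36$.
\end{thm}

\begin{proof}
The bicubic in $\PP^2\times\PP^2$ has $a=1$ and $m=-6$. The general Weierstra\ss\ model in $\PP(\cO\oplus\cO(-6)\oplus\cO(-9))$ has $\rho(X)=2$ \cite{CFKM}, and $m=18$ by Lemma \ref{section}.

Let $S_0$ be the del Pezzo surface $w^2=x_0^3x_1+x_1^3x_2+x_2^3x_0$. Number the three points $q_1,q_2,q_3$ over the coordinate points so that the preimage of the $i$-th coordinate line has a cusp at $q_i$ and is smooth at $q_{i+1}$ (indices mod $3$). Let $S$ be the blow-up of the $q_i$. The strict transforms
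$$C_i\sim-K_{S_0}-2E_i-E_{i+1}=-K_S-E_i+E_{i+2}$$
are disjoint smooth rational curves. Their sum is $B\in|-3K_S|$, and $K_S.C_i=1$. The coordinate points are not collinear, so $h^0(-K_S)=0$. As $\chi(-K_S)=0$, also $H^1(-K_S)=0$.

The tangents to the branch quartic at the coordinate points are not bitangents, so no $(-1)$-curve of $S_0$ contains a $q_i$. Any blow-down $S_0\to\PP^2$ therefore presents $S$ as the blow-up of distinct points $p_1,\dots,p_{10}$, with $p_1,p_2,p_3$ the images of the $q_i$. We have $h.C_i=3$. The cubic $C_i$ has multiplicities $2,1,0$ at $p_i,p_{i+1},p_{i+2}$ and multiplicity $1$ at $p_4,\dots,p_{10}$.

A line through two of $p_4,\dots,p_{10}$ gives a $(-1)$-curve on $S_0$, so it contains no third point $p_j$. By B\'ezout's theorem for $C_1$ and $C_3$, the lines $p_1p_4$ and $p_1p_5$ contain neither $p_2$ nor $p_3$. So the quadratic transformation at $p_1,p_4,p_5$ gives a second presentation of $S$ as a blow-up of ten distinct points. Its line class $h'=2h-E_1-E_4-E_5$ has degrees $2,4,3$ on $C_1,C_2,C_3$.

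Both presentations satisfy the assumptions of Lemma \ref{constr}. Indeed, let $g$ be $h$ or $h'$. The span of $g$ and the $C_i$ has the basis $g$, $K_S$, $E_1-E_2$, $E_2-E_3$. Suppose that an exceptional curve of the presentation lies in it. The coefficients of $E_6,\dots,E_{10}$ show that $K_S$ does not occur. Intersecting with $K_S$ then shows that $g$ has coefficient $\frac13$, so the class is not integral.

On the resulting threefolds $L.C_i=-1$, and $L$ is non-negative on every other curve. The second edge is therefore spanned by $(\min_ig.C_i)L+H$. This is $3L+H$ for $g=h$ and $2L+H$ for $g=h'$. In both cases $\gamma=-21$, so $c_3(X)=-36$.
\end{proof}

\end{document}
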